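# The sharpened Poincaré–Ponce inequality from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Poincaré–Ponce inequality of Domínguez, Li, Tikhonov, Yang and Yuan. It covers every dimension, every order of differences, every exponent $0<p<\infty$ and every rearrangement-invariant space. The proof averages Newton's forward-difference formula and absorbs a small error. It uses no $K$-functional, Sobolev space or compactness argument, and it does not assume Whitney's or Poincaré's inequality. We also give direct proofs of the same authors' abstract principle and of their Gaussian and John–Nirenberg inequalities.

## 1. The theorem, earlier proofs, and what is new

The paper [DLTYY] states an abstract principle (its Theorem 1.1) and develops it into three concrete inequalities (its §§1.2–1.4). The principle takes only a few lines, and the work lies in the concrete inequalities. We treat the first of these as the main theorem. Sections 3–5 prove the other three statements, also at full strength.

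Let $Q\subset\mathbb R^N$ be a cube of side $\ell$, and let $\mathcal P_{k-1}$ be the space of polynomials of total degree less than $k$. For a Banach function space $X$ on $\mathbb R^N$, in the sense of [BS], write $\|g\|_{X(U)}=\|g\mathbf 1_U\|_X$ and
$$
E_k(f,Q)_X=\inf_{P\in\mathcal P_{k-1}}\|f-P\|_{X(Q)}.
$$
The $k$-th difference
$$
\Delta_h^kf(x)=\sum_{j=0}^k(-1)^{k-j}\binom kj f(x+jh)
$$
is defined on $Q(k,h)=\{x\in Q:x+kh\in Q\}$.

**Theorem 1.** *Let $X$ be a Banach function space on $\mathbb R^N$ with translation-invariant norm, for example any rearrangement-invariant space. Let $k\in\mathbb N$ and $0<p<\infty$. Let $\rho$ be a probability density on $(0,\ell^k)$, and put*
$$
\phi(r)=\int_r^\ell t^{k(1-p)-N}\rho(t^k)\,\frac{dt}{t}.
$$
*Then, for every $f\in X(Q)$,*
$$
E_k(f,Q)_X^p\le C\,\ell^{kp}\int_{|h|\le\ell}\|\Delta_h^kf\|_{X(Q(k,h))}^p\,\phi(|h|)\,dh, \tag{1}
$$
*where $C$ depends only on $N$, $k$ and $p$.*

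For rearrangement-invariant $X$ this is the theorem of [DLTYY, §1.2]. It is stated there for a family $\rho_\varepsilon$. We drop the index because none of our constants depends on $\rho$.

### Earlier results and proofs

For first differences in $L^p$, inequalities of this kind are due to Bourgain, Brezis and Mironescu [BBM] for power kernels. Ponce [P] treated general kernels by compactness. The recent paper [LYYZ] proves a related first-order inequality in ball Banach function spaces, again by compactness.

The only proof of (1) that I know in the literature is that of [DLTYY]. It combines the abstract principle with three further results:

1. The order-$k$ Poincaré inequality in $X$. This is obtained from Brudnyi's multivariate version [B] of Whitney's theorem [W].
2. The equivalence on a cube of the $K$-functional of $(X,\dot W^kX)$ with the modulus of smoothness (see [JS] for $L^p$).
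3. The equivalence of that modulus with its $L^p$-averaged version. This is proved on $\mathbb R^N$ in [DLTYY, Appendix B] and must then be adapted to cubes.

One can bypass the second result by dilating the modulus, but Whitney's theorem and the third result are still needed. Whitney's theorem is itself usually derived from the second result [JS], or by reduction to the one-dimensional theorem and to boxes (see [DP]).

### What is new

The contribution is the proof in Section 2, which assumes none of these three results. A single identity gives Whitney's inequality directly in averaged form, in all dimensions and up to the boundary. There are no mixed differences, extensions, partitions of unity or inductions. To my knowledge this argument is new, as is the proof of the Gaussian inequality in Section 4.

The ingredients have classical antecedents. Averaging over a base point against a bump function is the idea behind Sobolev's representation formula and the averaged Taylor polynomial [DS]. Absorbing a small term in a difference identity is in the spirit of Whitney's original proof [W] and of Marchaud's inequality. The devices in Steps 2 and 3 are standard.

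## 2. Proof of Theorem 1

We prove that, for $0<t\le\ell$,
$$
E_k(f,Q)_X^p\le C\,\ell^{kp}\,t^{-kp-N}\int_{|h|\le t}\|\Delta_h^kf\|_{X(Q(k,h))}^p\,dh. \tag{2}
$$
Integrating (2) against the probability measure $kt^{k-1}\rho(t^k)\,dt$ on $(0,\ell)$ gives (1), by Tonelli's theorem.

Translating and dilating the variable turns $X$ into another space of the same kind, and our constants will not depend on $X$. So we may take $Q=(0,1)^N$. Write
$$
E=E_k(f,Q)_X,\qquad \delta_h=|\Delta_h^kf|\,\mathbf 1_{Q(k,h)},\qquad D(h)=\|\delta_h\|_X.
$$
The map $h\mapsto\delta_h$ is continuous into $L^1$. By the Fatou property, $D$ is therefore lower semicontinuous, and so measurable.

Neither $E$ nor $D$ changes when an element of $\mathcal P_{k-1}$ is subtracted from $f$. Since $D(h)\le2^k\|f\|_{X(Q)}$, it follows that
$$
D(h)\le 2^kE<\infty. \tag{3}
$$

We use Minkowski's integral inequality in $X$. It follows from Tonelli's theorem and the duality $X=X''$ [BS, Ch. 1, Thm. 2.7]. For $x\in Q$ we have $\|f\|_{L^1(Q)}=\int_{(-1,1)^N}|f\mathbf 1_Q|(x+h)\,dh$, so Minkowski's inequality gives
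$$
\|f\|_{L^1(Q)}\,\|\mathbf 1_Q\|_X\le2^N\|f\|_{X(Q)}. \tag{4}
$$

### Step 1. The case $p=t=1$

Let $n\ge\max(2k,\sqrt N)$ be an integer, to be fixed below. Expand $z^n=\sum_j\binom nj(z-1)^j$ and separate the terms with $j<k$ from the rest:
$$
z^n=\sum_{i=0}^{k-1}a_iz^i+\sum_{i=0}^{n-k}b_i\,z^i(z-1)^k,
\qquad
\sum_{i}|a_i|\le\sum_{j<k}2^j\binom nj\le 2^kn^{k-1}. \tag{5}
$$
The coefficients depend only on $n$ and $k$.

Given $x,y\in Q$, put $h=(x-y)/n$ and replace each power $z^i$ in (5) by $f(y+ih)$. This gives Newton's formula
$$
f(x)=\sum_{i=0}^{k-1}a_if(y+ih)+\sum_{i=0}^{n-k}b_i\,\Delta_h^kf(y+ih). \tag{6}
$$
All points involved lie on the segment $[y,x]\subset Q$.

Fix $\psi\in C_c^\infty(Q)$, depending only on $N$, with $\int\psi=1$. Multiply (6) by $\psi(y)$ and integrate in $y$. We obtain
$$
f=\sum_{i=0}^{k-1}a_ig_i+R\quad\text{on }Q,
\qquad
g_i(x)=\int_Qf\Big(y+\frac in(x-y)\Big)\psi(y)\,dy,
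$$
where $R$ comes from the second sum in (6).

*The remainder is controlled by differences.* Substitute $y=x-nh$, and note that $|h|\le\sqrt N/n\le1$. Then
$$
|R(x)|\le n^N\|\psi\|_\infty\sum_i|b_i|\int_{|h|\le1}\delta_h\big(x-(n-i)h\big)\,dh.
$$
Minkowski's inequality and translation invariance give
$$
\|R\|_{X(Q)}\le B_n\int_{|h|\le1}D(h)\,dh,
\qquad B_n=n^N\|\psi\|_\infty\sum_i|b_i|. \tag{7}
$$

*Each $g_i$ is nearly a polynomial.* Put $\theta=i/n$, so that $\theta\le k/n\le\frac12$. The substitution $w=(1-\theta)y+\theta x$ gives
$$
g_i(x)=\int_Qf(w)\,(1-\theta)^{-N}\psi\Big(\frac{w-\theta x}{1-\theta}\Big)\,dw.
$$
Each $x$-derivative of the kernel produces a factor of size $\theta/(1-\theta)\le2k/n$. Hence, for $x\in Q$, the kernel differs from its Taylor polynomial of degree $k-1$ at $x=0$ by at most $C(N,k)\,n^{-k}$, uniformly in $w$. Integrating that Taylor polynomial against $f(w)\,dw$ gives $P_i\in\mathcal P_{k-1}$ with
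$$
|g_i-P_i|\le C(N,k)\,n^{-k}\|f\|_{L^1(Q)}\quad\text{on }Q. \tag{8}
$$

*Absorption.* The coefficients in (5) cost $n^{k-1}$, while (8) gains $n^{-k}$. By (4), (5), (7) and (8),
$$
E\le\Big\|f-\sum_ia_iP_i\Big\|_{X(Q)}
\le\frac{C_0}{n}\|f\|_{X(Q)}+B_n\int_{|h|\le1}D(h)\,dh,
$$
where $C_0$ depends only on $N$ and $k$. Apply this to $f-P$ and take the infimum over $P\in\mathcal P_{k-1}$. This replaces $\|f\|_{X(Q)}$ by $E$. Now fix $n=n(N,k)\ge2C_0$. Since $E<\infty$, we conclude that
$$
E\le2B_n\int_{|h|\le1}D(h)\,dh. \tag{9}
$$

### Step 2. All exponents

We claim that
$$
E^p\le C\int_{|h|\le1}D(h)^p\,dh. \tag{10}
$$
For $p\ge1$, this follows from (9) and Hölder's inequality. For $p<1$, (3) gives $D\le(2^kE)^{1-p}D^p$. Insert this in (9) and divide by $E^{1-p}$; if $E=0$ there is nothing to prove.

### Step 3. All scales

Let $m\in\mathbb N$. The identity $(z^m-1)^k=(1+z+\dots+z^{m-1})^k(z-1)^k$ writes $\Delta_{mh}^kf(x)$ as a sum of $m^k$ terms $\Delta_h^kf(x+jh)$ with $0\le j\le k(m-1)$. If $x\in Q(k,mh)$, then each $x+jh$ lies in $Q(k,h)$ by convexity. Hence $D(mh)\le m^kD(h)$.

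Given $0<t\le1$, take $m=\lceil1/t\rceil\le2/t$. Then
$$
\int_{|h|\le1}D(h)^p\,dh
=m^N\int_{|h|\le1/m}D(mh)^p\,dh
\le\Big(\frac2t\Big)^{N+kp}\int_{|h|\le t}D(h)^p\,dh.
$$
Together with (10), this proves (2) and the theorem. $\square$

**Remark.** The same proof works on any bounded open convex set, with $\ell$ its diameter and $\psi$ supported in an inscribed ball. The constant then also depends on the ratio of the diameter to the inradius.

## 3. The abstract principle

For a compatible pair of normed spaces $(A_0,A_1)$, let
$$
K(t,f)=\inf_{f=f_0+f_1}\big(\|f_0\|_{A_0}+t\|f_1\|_{A_1}\big).
$$

**Theorem 2** ([DLTYY, Theorem 1.1]). *Let $T$ be a linear operator mapping $A_0$ and $A_1$ into a normed space $B$, with norms $M_0$ and $M_1$. Let $\rho$ be a probability density on $(0,M_1/M_0)$, and let $p>0$. Then, for $f\in A_0+A_1$,*
$$
\|Tf\|_B^p\le M_1^p\int_0^{M_1/M_0}\Big(\frac{K(t,f)}t\Big)^p\rho(t)\,dt.
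$$

*Proof.* If $0<t<M_1/M_0$ and $f=f_0+f_1$, then
$$
\|Tf\|_B\le M_0\|f_0\|_{A_0}+M_1\|f_1\|_{A_1}\le\frac{M_1}{t}\big(\|f_0\|_{A_0}+t\|f_1\|_{A_1}\big).
$$
Take the infimum, raise to the power $p$, and integrate against $\rho$. $\square$

The gain here is slight. The original proof is already short, and we only remove its detour through the $K$-functional of $(B,B)$. Theorem 2 is not used elsewhere in this paper.

## 4. The Gaussian inequality

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$, and put $m(f)=\int f\,d\gamma$. The Ornstein–Uhlenbeck semigroup is
$$
G_tf(x)=\int f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma(y).
$$
In this section, norms $\|\cdot\|_r$ and decreasing rearrangements $v^*$ refer to $\gamma$. Put $\lambda(s)=1-\log s$ for $0<s<1$.

**Theorem 3** ([DLTYY, §1.3]). *Let $1<p<\infty$, let $\rho\ge0$ be measurable on $(0,1)$, and put*
$$
\Upsilon(s)=\int_0^1\min\{\lambda(s),1/t\}^p\,\rho(t)\,dt.
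$$
*Then, for $f\in L^p(\gamma)$,*
$$
\int_0^1(f-m(f))^*(s)^p\,\Upsilon(s)\,ds\le C_p\int_0^1\frac{\|f-G_tf\|_p^p}{t^p}\,\rho(t)\,dt,
$$
*where $C_p$ depends only on $p$.*

The proof in [DLTYY] uses the $L^p(\log L)^p$ Sobolev inequality for the generator, the strong converse inequality of Ditzian and Ivanov, and limiting interpolation. We sum a geometric series instead.

We use the Riesz–Thorin and Marcinkiewicz theorems, and three classical facts about $G_\tau$:

- It preserves the mean and is a contraction on $L^r$ for $1\le r\le\infty$.
- It satisfies $\|G_\tau v-m(v)\|_2\le e^{-\tau}\|v\|_2$, by the Hermite expansion.
- It is hypercontractive [N]: $\|G_\tau v\|_{1+(r-1)e^{2\tau}}\le\|v\|_r$ for $1<r<\infty$.

Applying hypercontractivity on small sets is an idea of Ledoux, which Kosov [K] used for Gaussian Besov classes.

*Proof.* Put $H_\tau u=G_\tau u-m(u)$. Fix $1<r<\infty$ and let $c=(r-1)/(2r^2)$. Interpolating between $L^2$ and either $L^1$ or $L^\infty$ gives
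$$
\|H_\tau u\|_r\le2e^{-2\min(1/r,\,1-1/r)\tau}\|u\|_r\le 2e^{-2c\tau}\|u\|_r. \tag{11}
$$
Let $q=1+(r-1)e^\tau$. Since $H_\tau=G_{\tau/2}H_{\tau/2}$, hypercontractivity gives $\|H_\tau u\|_q\le2e^{-c\tau}\|u\|_r$. Since $q\le re^\tau$, we also have
$$
\frac1r-\frac1q\ge\frac{r-1}{r^2}(1-e^{-\tau})\ge c\min(\tau,1).
$$

Recall that $v^{**}(s)=s^{-1}\int_0^sv^*$ is subadditive in $v$, and that $v^*(s)\le v^{**}(s)\le s^{-1/q}\|v\|_q$. Therefore
$$
(H_\tau u)^{**}(s)\le2s^{-1/r}\|u\|_r\cdot\big[s^{c\min(\tau,1)}e^{-c\tau}\big].
$$
The bracket equals $e^{-c\tau\lambda(s)}$ for $\tau\le1$, and $s^ce^{-c\tau}$ for $\tau>1$.

Fix $0<t<1$. Since $s^c\lambda(s)\le1/c$, the sum of the brackets over $\tau=0,t,2t,\dots$ is at most
$$
1+\frac1{ct\lambda(s)}+\frac{s^c}{ct}\le\frac{3c^{-2}}{\min\{1,t\lambda(s)\}}.
$$
Hence the sublinear operator
$$
Su(s)=\min\{1,t\lambda(s)\}\sum_{n\ge0}(H_{nt}u)^{**}(s)
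$$
satisfies $Su(s)\le6c^{-2}s^{-1/r}\|u\|_r$. So $S$ is of weak type $(r,r)$ for every $1<r<\infty$, with a constant depending only on $r$. Marcinkiewicz's theorem, with $r=(1+p)/2$ and $r=2p$, gives $\int_0^1(Su)^p\,ds\le C_p\|u\|_p^p$.

Now take $u=f-G_tf$. Then $H_{nt}u=H_{nt}f-H_{(n+1)t}f$. By (11), the series $\sum_{n\ge0}H_{nt}u$ telescopes in $L^p$ to $f-m(f)$. Subadditivity gives $\min\{1,t\lambda\}\,(f-m(f))^*\le Su$, and so
$$
\int_0^1\min\{1,t\lambda(s)\}^p\,(f-m(f))^*(s)^p\,ds\le C_p\|f-G_tf\|_p^p.
$$
Multiply by $t^{-p}\rho(t)$ and integrate in $t$. $\square$

## 5. The John–Nirenberg inequality

For a cube $J$, let $f_J$ be the mean of $f$ on $J$, and put $\Omega(J)=|J|^{-1}\int_J|f-f_J|$. Let $f^\#(x)=\sup_{J\ni x}\Omega(J)$. Rearrangements now refer to Lebesgue measure.

**Theorem 4** ([DLTYY, §1.4]). *Let $1\le p<\infty$, let $\rho$ be a probability density on $(0,1)$, and put $\eta(s)=\int_{s^{1/p}}^1t^{-p}\rho(t)\,dt$. Then, for $f\in L^p(\mathbb R^N)$ and every cube $Q$,*
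$$
\int_Q|f-f_Q|^p\le(2^{N+2}p)^p\int_0^{|Q|}f^{\#*}(s)^p\,\eta(s/|Q|)\,ds.
$$

*Proof.* Since $f^{\#*}$ is non-increasing, for $0<t<1$ we have
$$
\int_Q(f^\#)^p\le\int_0^{|Q|}(f^{\#*})^p\le t^{-p}\int_0^{t^p|Q|}(f^{\#*})^p.
$$
Integrating against $\rho$ reduces the theorem to the local Fefferman–Stein inequality
$$
\|f-f_Q\|_{L^p(Q)}\le2^{N+2}p\,\|f^\#\|_{L^p(Q)}. \tag{12}
$$
This inequality is quoted in [DLTYY]. For completeness we include its known stopping-time proof, following Lerner's method [L].

For a dyadic subcube $J$ of $Q$, select the maximal dyadic cubes $J'\subset J$ on which the mean of $|f-f_J|$ exceeds $2\Omega(J)$. Their complement $F_J$ in $J$ has measure at least $|J|/2$. We have $|f-f_J|\le2\Omega(J)$ a.e. on $F_J$, and maximality gives $|f_{J'}-f_J|\le2^{N+1}\Omega(J)$.

Iterating the selection from $Q$ produces a family $\mathcal S$ of cubes. The sets $F_J$, $J\in\mathcal S$, are pairwise disjoint, and
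$$
|f-f_Q|\le2^{N+1}\sum_{J\in\mathcal S}\Omega(J)\mathbf 1_J\quad\text{a.e. on }Q.
$$
By Doob's inequality, the dyadic maximal operator $M$ on $Q$ has norm at most $p$ on $L^{p'}(Q)$. So for $g\ge0$,
$$
\int_Q|f-f_Q|\,g\le2^{N+2}\sum_{J\in\mathcal S}\Omega(J)\,g_J\,|F_J|
\le2^{N+2}\int_Qf^\#\,Mg
\le2^{N+2}p\,\|f^\#\|_{L^p(Q)}\|g\|_{L^{p'}(Q)}.
$$
Duality gives (12). $\square$
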